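# Staying inside the picture: NFA = FNFA at polynomial cost, and beyond boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponsardin and Salo recently proved that, on box-shaped pictures of any dimension $d$, nondeterministic picture-walking automata gain no power from leaving the picture. We show that the worst-case cost of keeping an $n$-state automaton inside is $n^{\Theta(d)}$: for fixed $d\ge2$, $O(n^{8d})$ states suffice and $\Omega(n^d)$ can be necessary. The upper bound holds for all polytopes whose facet directions come from a fixed finite rational set. For $d\le4$, a single automaton of polynomial size works on all convex shapes at once.

## 1. Introduction

### The model

Distances are measured in the maximum norm $|\cdot|$. A *picture* is a map from a finite nonempty *shape* $D\subset\mathbb Z^d$ to a finite alphabet. All other cells carry the blank symbol $\#$.

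A picture-walking automaton has finitely many states and one head, which starts at the lexicographically least cell of $D$. At each step it reads the current cell and nondeterministically chooses a new state and a move in $\{0,\pm e_1,\dots,\pm e_d\}$. (Any other fixed finite move set reduces to this one at a constant factor in states.)

As an *FNFA* (frameless NFA), the automaton accepts if some run reaches a final state. As an *NFA*, it accepts if some run does so while staying in $D+\{-1,0,1\}^d$.

For a nonempty compact convex set $K\subset\mathbb R^d$, let
$$D(K)=\{z\in\mathbb Z^d:\ z+[-\tfrac12,\tfrac12]^d\text{ meets }K\}.$$
A picture of such a shape is *convex*.

Let $\mathcal F$ be a finite set of nonzero integer linear forms. An *$\mathcal F$-picture* is a convex picture with $K=\{x: f(x)\le c_f\text{ for all }f\in\mathcal F\}$, for arbitrary real numbers $c_f$. Boxes are the case $\mathcal F=\{\pm x_1,\dots,\pm x_d\}$.

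### Previous results

Rosenfeld [10] asked whether NFA = FNFA on rectangles. Salo [11] proved this using the Landing Lemma of Kari and Moore [5]. Higher dimensions were left open in [6].

The best result known to me is that of Ponsardin and Salo [9]: **NFA = FNFA on boxes in every dimension.** They state no bound on the number of states. Their construction repeatedly applies Parikh's theorem to the automaton from the previous round, and their bound on the number of rounds exceeds $n^n$.

Atig et al. [1] showed that one-counter automata over a fixed alphabet have Parikh-equivalent finite automata of polynomial size. This handles excursions into a single half-space at polynomial cost, but iterating it compounds the exponent.

### New results

**Theorem A.** Fix $d$ and $\mathcal F$. For every $n$-state FNFA there is an NFA with $O(n^{8d})$ states that accepts the same $\mathcal F$-pictures. The implied constant depends only on $d$ and $\mathcal F$.

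**Theorem B.** Let $d\ge2$ and $n\ge8d$. There is an $n$-state FNFA over a one-letter alphabet such that every NFA accepting the same box-shaped pictures has at least $(\lfloor n/(4d)\rfloor/3)^d$ states.

**Theorem C.** Let $d\le4$. For every $n$-state FNFA there is an NFA with $n^{O(1)}$ states that accepts the same convex pictures.

Theorem A contains the theorem of [9], and its proof does not rely on that theorem. In Theorems A and C, the NFA does not depend on $K$. Section 7 shows that some hypothesis on the shape is necessary.

**Method.** We first show that excursions away from the picture need only $O(d)$ long straight legs. The simulator then performs the same loops as the original automaton, in a different order that keeps it near the picture. Along the way it collects a certificate that the original order would have missed the picture.

Throughout, $A$ is an FNFA with $n\ge2$ states. We write
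$$\delta(y)=\operatorname{dist}(y,D),\qquad h(y)=\operatorname{dist}(y,K).$$
When $D=D(K)$, the function $h$ is convex and 1-Lipschitz, and $|\delta-h|\le\frac12$.

## 2. A virtual head

**Lemma 1.** If $z\ne z'$ lie in $D(K)$, then some unit step from $z$ towards $z'$ stays in $D(K)$.

*Proof.* Choose points $a,a'\in K$ in the unit cubes centred at $z,z'$. Move along $[a,a']$. Stop at the first moment when, for some $i$ with $z_i\neq z_i'$, coordinate $i$ equals $z_i+\frac12\operatorname{sgn}(z_i'-z_i)$.

Up to that moment the point stays in the cube of $z$. At that moment it also lies in the cube of $z+\operatorname{sgn}(z_i'-z_i)e_i$. ∎

Consequently, walking greedily inside $D$ from $z\in D$ towards a lattice point $y$ reaches $y$ if and only if $y\in D$. The walk stays in the bounding box of $z$ and $y$.

Fix an integer $T\ge1$. A *jumping automaton* has a finite control and a head $y\in\mathbb Z^d$. Each transition adds a specified vector to $y$. It may be conditional on the symbol at $y$, or on a *local test*.

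A local test is given by sets $O\subseteq[-T,T]^d$ and $G\subset\mathbb Z^d$. It holds if some $z\in D$ satisfies
$$y-z\in O\qquad\text{and}\qquad(z+G)\cap D=\emptyset.$$
We allow $O(1)$ local tests, each with $G$ of radius $O(1)$.

**Lemma 2.** For every jumping automaton $S$ with $s$ states there is an NFA with $O(sT^d)$ states that behaves as follows on convex pictures.

- It accepts only if $S$ accepts.
- It accepts if $S$ has an accepting run in which every jump $v$ from a position $y$ satisfies $\delta(y)+|v|\le T$.

*Proof.* The NFA keeps its head at a cell $z\in D$, leaving $D$ only to probe an adjacent cell and return. It stores the state of $S$ and the offset $o=y-z$, subject to $|o|\le T$.

Between transitions it may walk inside $D$, updating $o$. By Lemma 1 it can reach every cell of $D$ within distance $T$ of $y$, in particular a nearest one. A jump by $v$ replaces $o$ by $o+v$.

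To read the symbol at $y$, it walks greedily towards $y$. Getting stuck means that the symbol is $\#$. For a local test, it walks to a guessed cell $z$ and checks that $o\in O$. It then checks each cell of $z+G$ by a greedy walk and returns to $z$, using $O(1)$ additional memory. ∎

## 3. Excursions with few legs

Let $\Gamma$ be the graph of transitions of $A$ on the symbol $\#$. A walk $w$ in $\Gamma$ has a length $|w|$ and a *displacement*, the sum of its moves. A *loop* is a closed walk of length between $1$ and $n$.

Choose positive integers $H,B$ with
$$(B+1)^{H+1}>\bigl(2(H+1)Bn+1\bigr)^d. \tag{1}$$
Let $\mu=O(\log n)$ be the least positive integer with $2^\mu>(2\mu n+1)^d$, and put
$$\Lambda=(\mu+H+1)(B+1)n.$$
In particular, $\Lambda\ge(2H+4)n$.

**Lemma 3.** Suppose that $A$ accepts a picture, of any shape. Then it has an accepting run consisting of steps between cells with $\delta\le\Lambda+1$, and of *excursions*. An excursion reads only blanks, starts and ends at cells with $\delta=\Lambda+1$, and follows a walk
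$$w_0c_1^{k_1}w_1\cdots c_m^{k_m}w_m,\qquad m\le H,\qquad \sum_j|w_j|\le\Lambda, \tag{2}$$
where the $c_j$ are loops.

The proof combines loop exchanges, as in the Navigation Lemma of [9], with the pigeonhole sparsification of Eisenbrand and Shmonin [2]; compare also [7]. As remarked in [9], eliminating loops by linear algebra may make a path hit the picture. We avoid this by making small exchanges in a run that is near the picture as often as possible.

*Proof.* Call a configuration *near* if $\delta\le\Lambda+1$. Among the shortest accepting runs, choose one with the most near configurations.

The run starts near, and it also ends near. Otherwise, after its last visit to a cell with $\delta=n$, it would make more than $n$ steps, all reading blanks. Erasing closed subwalks would leave fewer than $n$ steps, which cannot reach $D$. This would give a shorter accepting run.

Consider a maximal stretch of configurations that are not near, together with its two near endpoints. Let $\mathcal E$ be the set of runs between these endpoint configurations that have the same length as this stretch and no near interior configuration. It suffices to find a member of $\mathcal E$ of the form (2). We use the following closure property.

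> $(*)$ Let $w\in\mathcal E$. Let $w'$ be a walk in $\Gamma$ with the same endpoint configurations and $|w'|\le|w|$. If every position of $w'$ is within $\Lambda$ of a position of $w$, then $w'\in\mathcal E$.

Indeed, $w'$ misses $D$, so it can be substituted into the accepting run. By the choice of that run, $|w'|=|w|$ and $w'$ has no near interior configuration.

Consider all expressions $u_0c_1^{k_1}u_1\cdots c_m^{k_m}u_m$ of members of $\mathcal E$, with loops $c_j$, exponents $k_j\ge1$, and $m\ge0$. Call $j$ *heavy* if $k_j\ge B$. Choose an expression that lexicographically minimizes
$$\Bigl(\sum_j|u_j|,\ m,\ \text{number of heavy indices}\Bigr).$$
Each $|u_j|<n$, since otherwise a loop could be extracted from $u_j$. Let $v_j$ be the displacement of $c_j$.

*Exchanges.* Suppose that a nonzero $a\in\mathbb Z^m$ satisfies
$$\sum_j a_jv_j=0,\qquad n\sum_j|a_j|\le\Lambda.$$
Change its sign if necessary so that $\sum_j a_j|c_j|\le0$. Then some $a_j$ is negative.

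If $k+a\ge0$, replacing the exponent vector $k$ by $k+a$ preserves the endpoints and does not increase the length. Every new position is within $n\sum_j|a_j|$ of an old one. By $(*)$, the new walk lies in $\mathcal E$. Repeating this as long as possible, we obtain a member of $\mathcal E$ with $k_j<|a_j|$ for some $j$.

*Few loops.* Suppose $m\ge\mu$. The $2^\mu$ subset sums of $v_1,\dots,v_\mu$ take at most $(2\mu n+1)^d$ values, so two coincide. This gives a vector $a$ as above with entries in $\{0,\pm1\}$. The exchanges make some exponent zero, contradicting the minimality of $m$.

*Few heavy loops.* Suppose there are $H+1$ heavy indices. By (1), two combinations of their displacements with coefficients in $\{0,\dots,B\}$ coincide. This gives a vector $a$ supported on these indices, with $|a_j|\le B$. The exchanges bring one of their exponents below $B$ and create no new heavy index. This again contradicts minimality.

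Finally, absorb the loops that are not heavy into the connecting walks. These then have total length at most $\mu n+\mu Bn\le\Lambda$. ∎

## 4. Flights

Both of our simulators are jumping automata with two modes. In *normal mode* they imitate $A$ and accept in its final states. At any time they may instead start a *flight*, defined as follows.

For a state $s$, let $V(s)$ consist of $0$ and the displacements of the loops at $s$. A flight from the configuration $(q,p)$ has three parts.

1. Choose a *route*: a walk in $\Gamma$ of length at most $\Lambda$ from $q$ to some $q'$. Choose *anchors* $s_1,\dots,s_m$, which are occurrences of states along the route, in weakly increasing order. Jump by the displacement of the route, arriving at a point $y_0$.
2. Make any number of *payments*. A payment is a jump by a vector of some $V(s_j)$, charged to anchor $j$. Payments to different anchors may be interleaved.
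3. Resume normal mode in state $q'$.

Of the route, only the states $q',s_1,\dots,s_m$ need to be stored. Call a point *safe* if $\delta>2\Lambda$ there.

**Lemma 4.** Suppose that the payments of a flight can be sorted by anchor so that $y_0$ and all the resulting successive positions are safe. Then $A$ has a run from the initial to the final configuration of the flight.

*Proof.* Insert the corresponding loops into the route at their anchors, in the sorted order. Every position of this walk is within $\Lambda+n\le2\Lambda$ of one of the safe points. Hence the walk reads only blanks. ∎

Each simulator will restrict its flights so that Lemma 4 always applies. It therefore accepts only pictures accepted by $A$. We now set up the converse direction.

### Tracks and schedules

Fix an excursion (2) starting at $p$. Number its displayed loop traversals $1,\dots,N$, where $N=\sum_j k_j$. Let $C_0$ be its initial configuration, and let $C_i$ be the configuration just after traversal $i$.

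The *track* $x:[0,N]\to\mathbb R^d$ starts at $p$ and, on $[i-1,i]$, moves linearly by the displacement of traversal $i$. It consists of at most $H$ straight *legs*, one for each $c_j$. The track omits only the steps of the $w_j$, so
$$h(x(0)),\ h(x(N))\le3\Lambda. \tag{3}$$

Let $[\alpha,\beta]\subseteq[0,N]$. Divide it into at most $2H$ consecutive closed intervals, called *slots*, each contained in one leg. One-point slots are allowed. A slot $I$ *owns* the traversals $i$ with $\min I<i\le\max I$. Let $v_I$ be the velocity of the track on $I$; for a one-point slot its value is irrelevant.

A *schedule* moves a marker $\tau_I$ continuously and monotonically from $\min I$ to $\max I$ in every slot $I$. We call $\max I-\tau_I$ the *unpaid length* of $I$. The *ideal position* is
$$x(\alpha)+\sum_I(\tau_I-\min I)\,v_I.$$

A schedule determines a flight from $C_{\lfloor\alpha\rfloor}$ to $C_{\lfloor\beta\rfloor}$:

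- The route consists of the steps of the $w_j$ between these two configurations.
- The anchors are the base states of the loops. An anchor that will receive no payment may be placed anywhere consistent with the order.
- A traversal $i$ owned by $I$ is paid when $\tau_I$ first reaches $i$. Ties are broken arbitrarily.

**Lemma 5.**

(a) At every instant, the number of payments made for $I$ differs from $\tau_I-\min I$ by at most $1$. The head stays within $2\Lambda$ of the ideal position.

(b) Suppose that $\delta(x(t))\le R$ outside finitely many disjoint open subintervals $(\alpha,\beta)$ of $(0,N)$. Perform a scheduled flight for each of these intervals, and follow the rest of the excursion in normal mode. Then $\delta\le R+2\Lambda$ throughout normal mode.

*Proof.* (a) The first claim is rounding. The initial jump ends within $\Lambda$ of $x(\lfloor\alpha\rfloor)$, hence within $\Lambda+n$ of $x(\alpha)$. Rounding contributes at most another $2Hn$, and $\Lambda+n+2Hn\le2\Lambda$.

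(b) If the part from $C_{i-1}$ to $C_i$ belongs to no flight, then $i$ lies in none of the open intervals. That part stays within $\Lambda+2n$ of $x(i)$. The part after $C_N$ stays within $\Lambda$ of $x(N)$. The endpoints of a flight are within $\Lambda+n$ of $x(\alpha)$ or $x(\beta)$. ∎

## 5. Polytopes: proof of Theorem A

Take $H=2d-1$ and $B=4dn$. Condition (1) holds because $(B+1)^2>4dBn+1$. Thus $\Lambda=O(n^2\log n)$.

We may assume that $c_f=\max_K f$ for every $f\in\mathcal F$. Let $K_f=K\cap\{f=c_f\}$, and set
$$\varphi=\max_{f\in\mathcal F}\|f\|_1,\qquad M=4H\varphi n,\qquad r=M+3\varphi\Lambda,\qquad \rho=r+5\varphi+3\varphi\Lambda.$$

We use **Hoffman's bound** [4] in the following form. There is a constant $\kappa$, depending only on $\mathcal F$, with this property: if a feasible system of inequalities has its left-hand sides in $\mathcal F\cup-\mathcal F$, and a point violates each inequality by at most $\varepsilon$, then that point is within $\kappa\varepsilon$ of a solution.

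Put $T=\lceil\kappa\rho\rceil+4\Lambda=O(n^2\log n)$.

### 5.1 Detecting a face

Call $z\in D$ *$f$-extreme* if no $z'\in D$ with $|z'-z|\le3\kappa\varphi+1$ has $f(z')>f(z)+\varphi$. Let $\mathrm{Test}(f)$ be the following local test at $y$:

> Some $f$-extreme cell $z$ satisfies $|y-z|\le T$ and $f(y-z)\ge r+4\varphi$.

**Lemma 6.** If $\mathrm{Test}(f)$ holds at $y$, then $f(y)>c_f+r$. Conversely, it holds whenever $f(y)\ge c_f+r+5\varphi$ and $\operatorname{dist}(y,K_f)\le T-1$.

*Proof.* Let $z$ be $f$-extreme. Choose $a\in K$ with $|a-z|\le\frac12$, and put $\varepsilon=c_f-f(a)$. By Hoffman's bound, some point of $K_f$ is within $\kappa\varepsilon$ of $a$.

Suppose $\varepsilon>3\varphi$. The segment to that point then contains some $a'\in K$ with $f(a')=f(a)+3\varphi$ and $|a'-a|\le3\kappa\varphi$. A cell $z'$ whose cube contains $a'$ has $f(z')\ge f(z)+2\varphi$, contradicting extremality. Hence $f(z)\ge c_f-\frac72\varphi$, which proves the first claim.

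Every cell of $D$ has $f\le c_f+\varphi/2$, and every cell whose cube meets $K_f$ has $f\ge c_f-\varphi/2$. Cells of the latter kind are therefore $f$-extreme. One nearest to $y$ witnesses the second claim. ∎

### 5.2 The simulator

A flight has $m$ anchors, where $1\le m\le H$. For each $j$ it guesses two forms $f_j^-,f_j^+\in\mathcal F$. Every payment to anchor $j$ is labelled $j^-$ or $j^+$, and labels are ordered by
$$1^-<1^+<2^-<\dots<m^+.$$
The rules are as follows.

1. A payment $v$ labelled $j^-$ must satisfy $f_j^-(v)\le0$. One labelled $j^+$ must satisfy $f_j^+(v)\ge0$.
2. The flight *certifies* $j=1,\dots,m$, once each and in this order. Certifying $j$ requires $\mathrm{Test}(f_j^-)$ and $\mathrm{Test}(f_j^+)$ to hold at the current position. Labels greater than $j^-$ may be used only after $j$ is certified.
3. When $j$ is certified, two counters $\gamma_j^-,\gamma_j^+$ are set to $0$. Each later payment $v$ with label at most $j^-$ updates both by
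$$\gamma_j^\pm\leftarrow\min\{0,\ \gamma_j^\pm+f_j^\pm(v)\}.$$
The run blocks if a counter falls below $-M$.

The simulator stores at most $H+1$ states of $A$, at most $2H$ counters with $O(n)$ values each, and $O(1)$ further data. It therefore has $O(n^{3H+1})=O(n^{6d-2})$ states.

### 5.3 Soundness

Sort the payments by label. Let $\xi_j$ be the position, in this order, after all payments with label at most $j^-$.

By rule 2, $\xi_j$ equals the position at which $j$ was certified plus the payments that subsequently update $\gamma_j^\pm$. A counter never exceeds the true sum of its increments. So for $f\in\{f_j^-,f_j^+\}$, Lemma 6 gives
$$f(\xi_j)>c_f+r-M=c_f+3\varphi\Lambda.$$

The payments labelled $j^-$ end at $\xi_j$, and $f_j^-$ does not increase along them. The payments labelled $j^+$ start at $\xi_j$, and $f_j^+$ does not decrease along them. Thus every sorted position, including $y_0$, satisfies $f>c_f+3\varphi\Lambda$ for some $f\in\mathcal F$. It has $h>3\Lambda$ and is safe, so Lemma 4 applies.

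### 5.4 Completeness

Write $b_f=c_f+\rho$, and let
$$P=\{x:f(x)\le b_f\text{ for all }f\in\mathcal F\}.$$
By Hoffman's bound, every point of $P$ is within $\kappa\rho$ of $K$. Likewise, every point of $P$ with $f=b_f$ is within $\kappa\rho$ of $K_f$.

The ideal position will pursue the track while staying in $P$. The next lemma shows that one straight move per leg is enough.

**Lemma 7.** Let $y\in P$. Let $x(t)$ move with constant velocity $v$ for $t$ in a compact interval $J$. Suppose that for every $t\in J$, some $f\in\mathcal F$ has $f(x(t))\ge b_f$. Then there are $t\in J$, a point $y'\in P\cap[y,x(t)]$, and forms $f^-,f^+\in\mathcal F$ such that

- $f(y')=b_f\le f(x(t))$ for $f\in\{f^-,f^+\}$;
- $f^-(v)\le0$ unless $t=\min J$;
- $f^+(v)\ge0$ unless $t=\max J$.

*Proof.* Say that $f$ *witnesses* $t$ if some $z\in P\cap[y,x(t)]$ has $f(z)=b_f\le f(x(t))$.

Let $y'(t)$ be the last point of $[y,x(t)]$ in $P$. Every witness $f$ satisfies $f(y'(t))=b_f$, because $f\ge b_f$ on $[z,x(t)]$. Every $t$ has a witness: if $x(t)\in P$, use the hypothesis, and otherwise use an inequality through which the segment leaves $P$.

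Let $Z^-$ be the set of $t$ having a witness with $f(v)\le0$. Let $Z^+$ be the set of $t$ having a witness with $f(v)\ge0$. These sets cover $J$, and they are closed by compactness.

If $\min J\in Z^+$ or $\max J\in Z^-$, take that endpoint and use its witness for both forms. Otherwise both sets are nonempty. Since $J$ is connected, they intersect, and we take $t\in Z^-\cap Z^+$. In all cases put $y'=y'(t)$. ∎

Take the run from Lemma 3 and one of its excursions. By (3), the track starts and ends in $P$. The set $\{t:x(t)\notin P\}$ is a finite union of disjoint open intervals. Fix one of them, $(\alpha,\beta)$. The legs divide $[\alpha,\beta]$ into intervals $J_1,\dots,J_m$ of positive length, with $m\le H$.

Put $p_0=x(\alpha)\in P$. For $j=1,\dots,m$, apply Lemma 7 to $p_{j-1}$ and $J_j$. This gives $t_j$, forms $f_j^\pm$, and a point
$$p_j=p_{j-1}+\theta_j\bigl(x(t_j)-p_{j-1}\bigr)\in P,\qquad0\le\theta_j\le1.$$
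Split $J_j$ at $t_j$ into slots labelled $j^-$ and $j^+$. Rule 1 holds, because a one-point slot owns no traversal.

Use the following schedule.

- In stage $j\le m$, pay the same fraction $\theta_j$ of the unpaid length of every slot with label at most $j^-$, simultaneously and at constant rates. Then certify $j$.
- In a final stage, pay everything that remains, simultaneously and at constant rates.

By induction, the slots with label at most $j^-$ have total unpaid displacement $x(t_j)-p_{j-1}$ at the start of stage $j$. So in this stage the ideal position moves along $[p_{j-1},p_j]$. In the final stage it moves along $[p_m,x(\beta)]$. It always stays in $P$.

*Rule 2.* At the end of stage $j$, no label greater than $j^-$ has been used, and the head is within $2\Lambda$ of $p_j$. For $f\in\{f_j^-,f_j^+\}$, the head is therefore within $\kappa\rho+2\Lambda$ of $K_f$. Its $f$-value is at least
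$$c_f+\rho-2\varphi\Lambda\ge c_f+r+5\varphi.$$
Both tests hold by Lemma 6.

*Rule 3.* After stage $j$, the slots with label at most $j^-$ have total unpaid displacement $U_j=x(t_j)-p_j$. Lemma 7 gives $f_j^\pm(U_j)\ge0$.

Every later stage shrinks the unpaid lengths of these slots by a common factor. Hence, over any later time interval, their total ideal payment is a nonnegative multiple of $U_j$. By Lemma 5(a), every consecutive block of actual payments to these slots has $f_j^\pm$-sum at least
$$-2\cdot2H\cdot\varphi n=-M.$$
The value of a counter is always the sum over such a block, possibly empty. So no counter blocks.

The simulator can thus traverse every excursion. By Lemma 5 its head always has $\delta\le\kappa\rho+2\Lambda+\frac12$, and its jumps have size at most $\Lambda$. Lemma 2 now gives an equivalent NFA with
$$O(n^{6d-2}T^d)=O(n^{8d-2}\log^dn)=O(n^{8d})$$
states. This proves Theorem A. ∎

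## 6. All convex shapes: proof of Theorem C

There is now no finite list of facet directions. We certify the first two legs by a planar crossing argument, and the last two by the same argument in reverse.

Take $H=4$ and $B=(10n)^4$. Condition (1) holds for $d\le4$, and $\Lambda$ is polynomial in $n$.

A jumping automaton can compare $\delta(y)$ with any threshold of size $O(\Lambda)$ by scanning a cube around $y$ and returning. This costs a polynomial factor in states and moves the head by $O(\Lambda)$.

### 6.1 Take-offs

Fix a level $E\ge20\Lambda$ and integer vectors $u,v$ of size at most $n$. A *take-off with vectors $(u,v)$* starts at a point with $\delta\le E+3\Lambda$ and has the following phases.

1. Make jumps by $u$. All positions must be safe.
2. Make jumps by $u$ or $v$. All positions of this phase, including its initial one, must have $\delta\ge E+7\Lambda$.
3. Optionally, make jumps by $v$ only. This phase must start with $\delta\le E+13\Lambda$, maintain $\delta\ge E+7\Lambda$, and end with $\delta\ge E+17\Lambda$.

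The take-off is *open* if phase 3 is performed, and *closed* otherwise.

**Lemma 8.** Suppose that a take-off from $y$ makes $a$ jumps by $u$ and $b$ jumps by $v$. Let $a'\ge a$ and $b'\ge b$ be integers, with $b'=b$ if the take-off is closed. Then, for integers $i,j$, all the points
$$y+iu\quad(0\le i\le a'),\qquad y+a'u+jv\quad(0\le j\le b')$$
are safe.

*Proof.* The function $g(i,j)=h(y+iu+jv)$ is convex on $\mathbb R^2$, and $g(0,0)\le E+4\Lambda$.

In this parameter plane, phases 2 and 3 trace a staircase curve $\pi$ starting at some point $(a_0,0)$. On this curve,
$$g\ge E+7\Lambda-\tfrac12-n>E+4\Lambda.$$
In particular, $a_0>0$.

If the take-off is open, extend $\pi$ by the upward vertical ray from its endpoint. Since $g$ is larger at the end of phase 3 than at its start, convexity gives $g>E+4\Lambda$ on this ray too. In either case $\pi$ stays in the strip $a_0\le i\le a'$ and reaches height $b'$.

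The points with parameters $(i,0)$, $i\le a_0$, were checked in phase 1. Let $w$ be any other parameter point in the statement. We claim that the segment $[0,w]$ meets $\pi$.

If $w$ is on the horizontal axis, the segment contains $(a_0,0)$. Otherwise $w=(a',j)$ with $j>0$. The curve $\pi$ starts below the line through $0$ and $w$, and it is on or above that line when it reaches height $j$. It meets the line inside the strip, hence on $[0,w]$.

At the meeting point, $g>E+4\Lambda\ge g(0,0)$. Convexity gives $g(w)>E+4\Lambda$, so the corresponding point is safe. ∎

### 6.2 The simulator and its soundness

A flight has four anchors. It guesses and stores vectors $v_j\in V(s_j)$ and a level $E\in\{20\Lambda,40\Lambda,\dots,200\Lambda\}$. It then performs:

1. a take-off with vectors $(v_1,v_2)$;
2. arbitrary payments from $v_1,\dots,v_4$, where anchor 2 may be used only if the take-off is open, and anchor 3 only if the landing is open;
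3. a *landing*, that is, a sequence of jumps which, read backwards, is a take-off with vectors $(-v_4,-v_3)$.

Whether the landing is open is guessed in advance. All conditions can be checked with polynomially many states.

Sort the payments by anchor. Lemma 8 applied to the take-off shows that the positions for anchors 1 and 2 are safe. Applied to the reversed landing, it does the same for anchors 3 and 4. Hence Lemma 4 applies.

### 6.3 Completeness

**Choosing the level.** Fix an excursion from Lemma 3 and put $\eta(t)=h(x(t))$. This function is convex on each of at most four legs. So at most nine breakpoints, including $0$ and $N$, divide $[0,N]$ into intervals that lie within legs and on which $\eta$ is monotone.

The ten bands $[E,E+10\Lambda]$ are disjoint. Choose $E$ so that its band contains no value of $\eta$ at a breakpoint, and put $E_1=E+10\Lambda$.

By (3), the set $\{\eta>E\}$ is a finite union of disjoint open subintervals of $(0,N)$. Fix one of them, $(\alpha,\beta)$. By the choice of $E$, there are $\alpha<\alpha'<\beta'<\beta$ such that

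- on $[\alpha,\alpha']$, within one leg, $\eta$ rises from $E$ to $E_1$;
- on $[\alpha',\beta']$, we have $\eta\ge E_1$;
- on $[\beta',\beta]$, within one leg, $\eta$ falls from $E_1$ to $E$.

By convexity, $\alpha$ and $\beta$ lie in different legs. Divide $[\alpha,\beta]$ according to the legs. If necessary, insert one-point slots with velocity $0$ just before the last slot, so that there are exactly four slots. Denote their lengths by $\ell_j$ and their velocities by $v_j$.

**Scheduling the take-off.** On the rectangle $[0,\ell_1]\times[0,\ell_2]$, consider the convex function
$$g(a,b)=h\bigl(x(\alpha)+av_1+bv_2\bigr).$$
Put $a_0=\alpha'-\alpha$. We have $g(0,0)=E$ and $g(a_0,0)=E_1$. Moreover, $g\ge E_1$ on the bottom edge from $a_0$ onwards, and on the whole right edge.

Let $X$ be the compact convex subset $\{g\le E_1\}$ of the rectangle, and let $a^*$ be its largest first coordinate. For $0\le a\le a^*$, put
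$$\psi(a)=\min\{b:(a,b)\in X\}.$$
This function is convex and lower semicontinuous on a compact interval, hence continuous. It is nonnegative and vanishes on $[0,a_0]$, hence nondecreasing.

On its graph over $[a_0,a^*]$ we have $g=E_1$. Where $\psi>0$ this follows from minimality, and where $\psi=0$ it follows from the bound on the bottom edge.

On the vertical line $a=a^*$ in the rectangle, we have $g\ge E_1$. If $a^*<\ell_1$, this follows from the maximality of $a^*$. Otherwise it is the bound on the right edge.

Schedule slots 1 and 2 so that their paid lengths $(a,b)$ follow this monotone path:

1. Go horizontally from $(0,0)$ to $(a_0,0)$.
2. Follow the graph of $\psi$ to $(a^*,\psi(a^*))$.
3. Go vertically until $g=E+20\Lambda$ or $b=\ell_2$.

By Lemma 5(a), the value of $\delta$ at the head differs from $g$ by at most $3\Lambda$. If the path ends with $g=E+20\Lambda$, its three parts therefore give an open take-off. Otherwise, count the vertical part as belonging to phase 2. This gives a closed take-off, and slot 2 is then fully paid.

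**Scheduling the rest.** Apply the same construction backwards from $x(\beta)$, to the unpaid lengths of slots 4 and 3. This gives the final part of the schedule, which is a landing. Slots 1 and 2 are fully paid throughout it. If it is closed, slot 3 is still untouched when it begins.

Connect the end of the take-off to the start of the landing by moving all four markers linearly. This motion is monotone, since slots 3 and 4 are untouched at its start and slots 1 and 2 are fully paid at its end. It uses slot 2 only if the take-off is open, and slot 3 only if the landing is open. The ideal position moves along a segment whose endpoints have $h\le E+20\Lambda$, so this bound holds all along it.

We have constructed a legal flight for each interval $(\alpha,\beta)$. By Lemma 5, the simulator has an accepting run that stays within $O(\Lambda)$ of $D$. Lemma 2, with $T=O(\Lambda)$, completes the proof of Theorem C. ∎

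## 7. Lower bounds

### Proof of Theorem B

Let $k=\lfloor n/(4d)\rfloor\ge2$. By Bertrand's postulate there is a prime $p$ with $k^d/2<p<k^d$. Write $p=\sum_{i=1}^da_ik^{i-1}$ with $0\le a_i<k$. Let $L$ be the lattice generated by
$$e_{i+1}-ke_i\quad(1\le i<d)\qquad\text{and}\qquad(a_1,\dots,a_d).$$
Modulo the first $d-1$ generators, each $z\in\mathbb Z^d$ is equivalent to $\bigl(\sum_i z_ik^{i-1}\bigr)e_1$. Hence
$$L=\Bigl\{z: p\mid\sum_i z_ik^{i-1}\Bigr\},\qquad L\cap\mathbb Ze_1=p\mathbb Ze_1.$$

The FNFA has $2d$ cycles through its initial state. They ignore the symbols read, and they move the head by the generators of $L$ and their negatives. From the initial state the automaton may also check that the current cell is nonblank and the next cell in direction $e_1$ is blank, and then accept. This takes at most $4dk\le n$ states. The automaton accepts the $N\times1\times\dots\times1$ picture if and only if $p\mid N-1$.

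On these pictures, an equivalent $m$-state NFA is a two-way automaton on the columns $0,\dots,N+1$. It has $s=3^{d-1}m$ states, and the columns $1,\dots,N$ look alike. Suppose $s<p$. We use the standard $N\to N+s!$ pumping argument (see [3]).

Choose $N>s+2$ with $p\mid N-1$, and cut an accepting run at its visits to columns $1$ and $N$. Pieces that do not cross from one of these columns to the other remain valid on a longer picture.

In a crossing piece, consider the first visits to $s+1$ consecutive interior columns. Two of them occur in the same state, at some distance $g\le s$. Repeating the part between them another $s!/g$ times gives a crossing of the picture of length $N+s!$.

That picture is therefore accepted, although $p\nmid s!$. This contradiction shows that $m\ge p/3^{d-1}>(k/3)^d$. ∎

### Convexity cannot be dropped

Confinement to non-rectangular shapes was already studied by Milgram [8]. The following elementary example shows why some hypothesis on the shape is needed.

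Consider binary pictures on the L-shapes
$$\{(i,0):0\le i\le N\}\cup\{(0,j):0\le j\le N\}.$$
An FNFA can test whether the two arms carry the same word, by travelling diagonally from $(i,0)$ to $(0,i)$ and back for each $i$.

An NFA can enter or leave the region $x_1\ge2$ through only three cells. Its behaviour in that region, meaning which entries lead to which exits or to acceptance, thus has a number of possibilities bounded independently of $N$. For large $N$, two different contents of the region have the same behaviour. Exchanging them turns an accepted picture with equal arms into an accepted picture with unequal arms. So no NFA performs this test.

The same argument applies in $\mathbb Z^3$ to
$$\{(i,0,0):0\le i\le N\}\cup\{(0,j,1):0\le j\le N\}.$$
This shape is connected and is exactly the set of lattice points of a tetrahedron. This is why convex pictures are defined through the cells *meeting* $K$, rather than through $K\cap\mathbb Z^d$.

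## 8. What remains open

For boxes, the optimal exponent lies between $d$ and $8d$; I have not determined it exactly. For $d\ge5$, NFA = FNFA is proved here for each class of $\mathcal F$-pictures, but not for arbitrary convex pictures.
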